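\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\usepackage[a4paper,margin=2.5cm]{geometry}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Ku}{\mathcal{K}u}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CH}{CH}
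\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[A parity obstruction for Gushel--Mukai threefolds]
{A parity obstruction for Gushel--Mukai threefolds and Kuznetsov's Fano threefold conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Zhang and of Bayer--Perry that a
smooth quartic double solid and a smooth Gushel--Mukai threefold never have
equivalent Kuznetsov components. We show that a general point of the double
solid gives an object $E$ with $\chi(E,E)=-2$ on which every natural
transformation $S[-3]\to\id$ vanishes, where $S$ is the Serre functor. On a
Gushel--Mukai threefold, such an object would force a curve of odd degree onto
a hyperplane section all of whose curves have degree divisible by $10$. The
argument applies directly to triangulated equivalences and treats ordinary and
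special threefolds together. It uses no stability conditions, period maps,
Hochschild cohomology or enhancements.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}
We work over $\C$. Fano threefolds are smooth, functors are derived, and
equivalences are $\C$-linear and exact. A Fano threefold $Y$ of Picard rank one
and index two, and a Fano threefold $X$ of Picard rank one, index one and even
genus at least $6$, have semiorthogonal decompositions
\[
D^b(Y)=\langle\Ku(Y),\cO_Y,\cO_Y(1)\rangle,\qquad
D^b(X)=\langle\Ku(X),\cE,\cO_X\rangle,
\]
where $\cE$ is Mukai's exceptional bundle of rank two. The categories $\Ku(Y)$
and $\Ku(X)$ are the Kuznetsov components. In \cite{Kuz09}, Kuznetsov predicted
that the two series of categories match.

\begin{conjecture}\label{conj}
For $1\le d\le5$, the moduli spaces of threefolds $Y$ of index two and degree
$d$ and of threefolds $X$ of index one and degree $4d+2$ are related by a
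correspondence which dominates both, and along which $\Ku(Y)\simeq\Ku(X)$.
\end{conjecture}

He proved this for $d=3,4,5$. For $d=2$, the threefold $Y$ is a quartic double
solid, that is, a double cover of $\bP^3$ branched along a smooth quartic. The
threefold $X$ is a Gushel--Mukai threefold: either an intersection of
$\mathrm{Gr}(2,5)$ with $\bP^7$ and a quadric (the ordinary case), or a double
cover of $\mathrm{Gr}(2,5)\cap\bP^6$ branched along a quadric section (the
special case). Here Conjecture~\ref{conj} fails for every pair, as was shown by
Zhang \cite{Zha20} and independently by Bayer and Perry \cite{BP23}.

\begin{theorem}\label{thm:main}
There is no equivalence $\Ku(Y)\simeq\Ku(X)$ with $Y$ a quartic double solid
and $X$ a Gushel--Mukai threefold.
\end{theorem}

The purpose of this article is to prove Theorem~\ref{thm:main} from textbook
material. Beyond the definitions and the formalism of semiorthogonal
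decompositions, we use Serre duality, Riemann--Roch, Kawamata--Viehweg
vanishing, and basic facts on Chow groups and on rational curves on Fano
varieties.

\subsection{Inert pairs in Kuznetsov components}
We distinguish the two categories by the following notion.

\begin{definition}\label{def:inert}
Let $\mathcal T$ be a $\C$-linear triangulated category with Serre functor $S$.
Two objects $E_0,E_1\in\mathcal T$, with indices read modulo $2$, form an
\emph{inert pair} if for all $j,l$:
\begin{enumerate}
\item $S(E_j)\cong E_{j+1}[2]$;
\item $\Hom(E_j,E_j)=\C$, $\Hom(E_j,E_{j+1})=0$, and $\Ext^{<0}(E_j,E_l)=0$;
\item $\theta_{E_j}=0$ for every natural transformation
$\theta\colon S[-3]\to\id_{\mathcal T}$.
\end{enumerate}
\end{definition}

In (3) we mean natural transformations of ordinary functors. An equivalence
commutes with shifts and with Serre functors, so it preserves inert pairs,
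whether or not it is known to be of Fourier--Mukai type. Thus
Theorem~\ref{thm:main} follows from the next two results.

\begin{theorem}\label{thm:Y}
For every quartic double solid $Y$, the category $\Ku(Y)$ contains an inert
pair with $\chi(E_0,E_0)=-2$.
\end{theorem}

\begin{theorem}\label{thm:X}
For every Gushel--Mukai threefold $X$, the category $\Ku(X)$ contains no inert
pair with $\chi(E_0,E_0)\equiv2\pmod4$.
\end{theorem}

The pair in Theorem~\ref{thm:Y} consists of the projections of two conjugate
points of $Y$. Condition (3) holds because the tangent space at such a point is
spanned by tangent vectors of rational curves.

For Theorem~\ref{thm:X}, let $H$ be the hyperplane class of $X$. The congruence
implies that $\rk E_0$ and $c_2(E_0)\cdot H$ are odd. Every section of
$\cO_X(H)$ defines a natural transformation $S[-3]\to\id$. From the vanishing
of these transformations and the oddness of the rank, we obtain a linear system
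of hyperplane sections $Z$, with finite base locus, such that on
$X\setminus Z$ the object $E_0$ is built from $\cE$ and $\cO_X$. For the
generic $Z$ in this system, that forces $c_2(E_0)\cdot H$ to be even.

\subsection{Prior and related work}

\subsubsection{Earlier proofs of Theorem~\ref{thm:main}}
Bernardara and Tabuada \cite{BT16} showed that Fourier--Mukai equivalences
cannot give a dominant correspondence when $d=2$. Zhang's proof \cite{Zha20}
constructs components of Bridgeland moduli spaces from twisted cubics (for
special $X$) and from conics (for ordinary $X$), and compares them with moduli
spaces for $\Ku(Y)$. Bayer and Perry \cite{BP23} pass to equivariant K3
categories and obtain a contradiction with constraints on the periods of
Gushel--Mukai fourfolds and surfaces. For general $X$, the theorem is also
deduced from descriptions of autoequivalence groups in \cite{JLZ22,FLZ23}.

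The shortest earlier proof known to us is that of Lin and Zhang \cite{LZ23},
who compare the actions of Hochschild cohomology on Hochschild homology. It
rests on four substantial inputs: the Hochschild theory of matrix
factorizations \cite{BFK14} for $Y$; an infinitesimal Torelli theorem
\cite{JLLZ22} for ordinary $X$; the duality theorem for Gushel--Mukai
categories \cite{KP23} for special $X$; and the theorem of Li, Pertusi and Zhao
\cite{LPZ23} that the equivalences in question are of Fourier--Mukai type. The
last of these is proved with stability conditions, and \cite{BP23} also appeals
to it to cover triangulated equivalences. None of these results is used here.

\subsubsection{Natural transformations and Abel--Jacobi maps}
The use of natural transformations between powers of the Serre functor as an
invariant goes back to Bondal and Orlov \cite{BO01}. It was brought to the
present problem in \cite{LZ23}, which is the work closest to ours in spirit.
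The objects of Theorem~\ref{thm:Y} are, up to an autoequivalence, those studied
by Altavilla, Petkovi\'c and Rota \cite{APR22} and used in \cite{Zha20}. In
\cite{APR22} it is shown that the Abel--Jacobi map contracts their family.
Condition (3) is modelled on the vanishing of the differential of that map; for
the link between Abel--Jacobi maps and Hochschild homology, see \cite{KMM08}.

\subsubsection{Restriction to divisors}
The relation between the Serre functor of a Kuznetsov component and restriction
to a divisor is studied in \cite{Kuz19,KP21}. Lemma~\ref{lem:restrict} is an
elementary instance of it. Lemmas~\ref{lem:serre}, \ref{lem:ext}, \ref{lem:RR}
and~\ref{lem:split} are known, as is the computation of the class group of a
generic divisor in Proposition~\ref{prop:parity}; we include their short
proofs. To our knowledge, the invariant of Definition~\ref{def:inert} and the
parity argument for Theorem~\ref{thm:X} are new.

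\subsection{Organization of the paper}
In Section~\ref{sec:Y} we prove Theorem~\ref{thm:Y}. In Section~\ref{sec:X} we
collect the facts we need on Gushel--Mukai threefolds and establish the parity
obstruction. In Section~\ref{sec:restrict} we restrict inert pairs to
hyperplane sections. In Section~\ref{sec:end} we deduce Theorems~\ref{thm:X}
and~\ref{thm:main}.

\section{Quartic double solids and projections of points}\label{sec:Y}

In this section $\pi\colon Y\to\bP^3$ is a quartic double solid, so that
$\omega_Y=\cO_Y(-2)$. We write $\tau$ both for the covering involution and for
the induced involution of $\Ku(Y)$. Let $\pr\colon D^b(Y)\to\Ku(Y)$ be the left
adjoint of the inclusion, and put $E_p=\pr(\cO_p)$ for $p\in Y$. Then
$\tau E_p\cong E_{\tau p}$. We prove the following form of
Theorem~\ref{thm:Y}.

\begin{theorem}\label{thm:points}
For a general point $p\in Y$, the objects $E_p,E_{\tau p}$ form an inert pair,
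and $\chi(E_p,E_p)=-2$.
\end{theorem}

We need three lemmas. The first is a case of \cite[Corollary 4.6]{Kuz19}.

\begin{lemma}\label{lem:serre}
The Serre functor of $\Ku(Y)$ is $\tau[2]$.
\end{lemma}

\begin{proof}
Let $M,N\in\Ku(Y)$. The object $\pi_*N$ is right orthogonal to $\cO_{\bP^3}$
and $\cO_{\bP^3}(1)$, so it lies in
$\langle\cO_{\bP^3}(-2),\cO_{\bP^3}(-1)\rangle$. By Serre duality on $Y$ we get
$\Ext^\bullet(M,\pi^*\pi_*N)=0$. The functorial triangle
$\tau N(-2)\to\pi^*\pi_*N\to N$ of the double cover now gives
\[
\Hom(M,N)\cong\Hom(M,\tau N(-2)[1])\cong\Hom(\tau N,M[2])^\vee
\cong\Hom(N,\tau M[2])^\vee.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:ext}
If $p\ne\tau p$, then
\[
\Ext^\bullet(E_p,E_p)=\C\oplus\C^3[-1],\qquad
\Ext^\bullet(E_{\tau p},E_p)=\C^3[-1]\oplus\C[-2],
\]
and $\pr$ induces an isomorphism
$T_pY=\Ext^1(\cO_p,\cO_p)\to\Ext^1(E_p,E_p)$.
\end{lemma}

\begin{proof}
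Mutating $\cO_p$ through $\cO_Y(1)$ and then through $\cO_Y$ gives a triangle
\[
B_p\to\cO_p\to E_p,\qquad B_p=[\cO_Y^{\oplus3}\to\cO_Y(1)].
\]
The complex $B_p$ sits in degrees $-1,0$, and its differential is given by the
linear forms vanishing at $\pi(p)$. For $q\in\{p,\tau p\}$ this differential
vanishes at $q$, so $\Ext^\bullet(\cO_q,B_p)=\C^3[-2]\oplus\C[-3]$. By
adjunction, $\Ext^\bullet(E_q,E_p)=\Ext^\bullet(\cO_q,E_p)$. Taking $q=\tau p$
gives the second formula, and the first follows from it by
Lemma~\ref{lem:serre}. Taking $q=p$, we see that
$\Ext^1(\cO_p,\cO_p)\to\Ext^1(\cO_p,E_p)$ is injective, since
$\Ext^1(\cO_p,B_p)=0$. Both spaces have dimension three.
\end{proof}

\begin{lemma}\label{lem:comm}
For a general point $p\in Y$, the space $\Ext^1(E_p,E_p)$ is spanned by
compositions $f[1]\circ g$, where $M\in\Ku(Y)$, $f\colon M\to E_p$,
$g\colon E_p\to M[1]$, and $g\circ f=0$.
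\end{lemma}

\begin{proof}
A Fano variety is rationally connected. Hence for general $p$ there is a
morphism $\nu_0\colon\bP^1\to Y$ with $\nu_0(0)=p$ and $\nu_0^*T_Y$ ample
\cite[V.2.13 and IV.3.9]{Kol96}. The space of morphisms $\nu$ with $\nu(0)=p$
is smooth at $\nu_0$, with tangent space
$H^0(\nu_0^*T_Y\otimes\cO_{\bP^1}(-1))$. The differential of
$\nu\mapsto\nu'(0)\in T_pY$ is evaluation at $0$, which is surjective because
this bundle is globally generated. So the vectors $\nu'(0)$ span $T_pY$. By
Lemma~\ref{lem:ext}, the space $\Ext^1(E_p,E_p)$ is therefore spanned by the
images of $T_0\bP^1=\Ext^1_{\bP^1}(\cO_0,\cO_0)$ under the exact functors
$\pr\circ\nu_*$.

It remains to find the factorization on $\bP^1$. Let
$f\colon\cO_{\bP^1}\to\cO_0$ be the quotient map. As $\Ext^2$ between sheaves
vanishes on $\bP^1$, every class in $\Ext^1(\cO_0,\cO_0)$ has the form
$f[1]\circ g$ with $g\colon\cO_0\to\cO_{\bP^1}[1]$. Finally,
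$g\circ f\in H^1(\cO_{\bP^1})=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:points}]
Lemmas~\ref{lem:serre} and~\ref{lem:ext} give conditions (1) and (2) and the
value of $\chi$. For (3), put $T=S[-3]$ and let $\theta\colon T\to\id$ be a
natural transformation. Since $S\circ T\cong[1]$ by Lemma~\ref{lem:serre},
Serre duality gives perfect pairings
\[
\langle-,-\rangle\colon\Hom(TM,N)\times\Hom(N,M[1])\to\C,
\]
natural in $M,N\in\Ku(Y)$. For $f$ and $g$ as in Lemma~\ref{lem:comm}, we have
\[
\langle\theta_{E_p},f[1]\circ g\rangle
=\langle\theta_{E_p}\circ Tf,g\rangle
=\langle f\circ\theta_M,g\rangle
=\langle\theta_M,g\circ f\rangle=0.
\]
These compositions span $\Ext^1(E_p,E_p)$, so $\theta_{E_p}=0$. The same
argument applies to the general point $\tau p$.
\end{proof}

\section{Gushel--Mukai threefolds and the parity of the second Chern class}
\label{sec:X}

In this section we recall the numerical properties of a Gushel--Mukai threefold
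$X$. We then show that the parity of $c_2\cdot H$ can be read off on the
complement of a generic hyperplane section.

\subsection{Gushel--Mukai threefolds}
The following facts hold for ordinary and special $X$ alike; see
\cite{IP99,Kuz09}. We have $\Pic X=\Z H$, where $H=-K_X$ is very ample and
$H^3=10$. We put $V=H^0(\cO_X(H))$, so that $X\subset\bP(V^\vee)=\bP^7$. Lines
do not cover $X$, since a free rational curve has anticanonical degree at
least~$2$. The bundle $\cE$ is the pullback of the tautological subbundle on
$\mathrm{Gr}(2,5)$, and $(\cE,\cO_X)$ is an exceptional pair. If $L$ and $P$
denote the classes of a line and of a point, then $c_1(\cE)=-H$,
$c_2(\cE)=4L$, and
\[
\ch(\cE)=2-H+L+\tfrac13P,\qquad
\mathrm{td}(X)=1+\tfrac12H+\tfrac{17}6L+P.
\]

\begin{lemma}\label{lem:RR}
If $E\in\Ku(X)$ and $\chi(E,E)\equiv2\pmod4$, then $\rk E$ and $c_2(E)\cdot H$
are odd.
\end{lemma}

\begin{proof}
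Write $\ch(E)=r+bH+mL+nP$. By Riemann--Roch,
$0=\chi(\cE,E)-2\chi(\cO_X,E)=3r+6b+m$, and so
\[
\chi(E,E)=r^2+rm-5b^2=-(r+b)^2-(r+2b)^2.
\]
Thus $r+b$ and $r+2b$ are odd. It follows that $r$ and
$c_2(E)\cdot H=5b^2-m=5b^2+3r+6b$ are odd.
\end{proof}

For a field extension $\K/\C$, let $\cB\subset D^b(X_\K)$ be the triangulated
subcategory generated by the exceptional pair $(\cE(-H),\cO_X(-H))$. We omit
base change from the notation for objects. By Serre duality there is a
semiorthogonal decomposition
\begin{equation}\label{eq:sod}
D^b(X_\K)=\langle\cB,\Ku(X_\K)\rangle .
\end{equation}

\begin{lemma}\label{lem:split}
Every object of $\cB$ is a finite direct sum $\bigoplus_kC_k$, where $C_k$ is a
complex $[\cE(-H)^{\oplus a_k}\to\cO_X(-H)^{\oplus b_k}]$ placed in degrees
$k-1$ and $k$.
\end{lemma}

\begin{proof}
The tautological class $\xi$ on the bundle of lines $\bP_X(\cE)$ is nef, as
$\cE^\vee$ is globally generated. It satisfies
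$\xi^4=H^3-2H\cdot c_2(\cE)=2$, and the canonical class of $\bP_X(\cE)$ is
$-2\xi$. Kawamata--Viehweg vanishing gives
$\Ext^k(\cE,\cO_X)=H^k(\bP_X(\cE),\cO(\xi))=0$ for $k\neq0$. Now an object of
$\cB$ is the cone of a morphism
\[
\bigoplus_k\cE(-H)^{\oplus a_k}[-k]\to\bigoplus_k\cO_X(-H)^{\oplus b_k}[-k],
\]
and by this vanishing the morphism is diagonal in $k$.
\end{proof}

\subsection{Generic hyperplane sections}
Let $\Lambda\subset V$ be a subspace with basis $s_1,\dots,s_e$. Its
\emph{generic member} is the divisor $\{\sum u_ks_k=0\}\subset X_\K$, where
$\K=\C(u_1,\dots,u_e)$ is the field of rational functions.

\begin{proposition}\label{prop:parity}
Suppose that the base locus of $\Lambda$ in $X$ is finite. Let $Z$ be the
generic member of $\Lambda$ and let $U=X_\K\setminus Z$. If $E\in D^b(X_\K)$
satisfies $E|_U\cong B|_U$ for some $B\in\cB$, then $c_2(E)\cdot H$ is even.
\end{proposition}

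\begin{proof}
We have $\Pic X_\K=\Z H$, so $Z$ is integral. We first show that every curve on
$Z$ has degree divisible by $10$. Let $X^\circ\subset X$ be the complement of
the base locus. The variety
$\{\sum u_ks_k=0\}\subset X^\circ\times\mathbb A^e$ is a vector bundle over
$X^\circ$, so its divisor class group is generated by $H$. The same then holds
for its generic fibre $Z^\circ$ over $\mathbb A^e$. Since $Z\setminus Z^\circ$
is finite, $\CH_1(Z)=\CH_1(Z^\circ)$ is generated by $H\cdot[Z]$, which has
degree $10$.

Since $\Pic X_\K=\Z H$ and $H^3$ is even, the Whitney formula shows that
$\epsilon(G)=c_2(G)\cdot H \bmod 2$ defines a homomorphism
$\epsilon\colon K_0(X_\K)\to\Z/2$. It vanishes on line bundles, and on
$\cE(-H)$ because $c_2(\cE(-H))\cdot H=24$. Hence $\epsilon(B)=0$.

By the localization sequence for Grothendieck groups of coherent sheaves,
$[E]-[B]$ is an integral combination of classes $[\cO_W]$ of integral closed
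subschemes $W\subset Z$. If $W=Z$, then $[\cO_W]=[\cO_X]-[\cO_X(-H)]$. If $W$
is a curve, then $c_2(\cO_W)\cdot H=-\deg W$ is even. If $W$ is a point, then
$c_2(\cO_W)=0$. So $\epsilon(\cO_W)=0$ in each case, and $\epsilon(E)=0$.
\end{proof}

\section{Restriction of inert pairs to hyperplane sections}\label{sec:restrict}

In this section we fix an inert pair $E_0,E_1$ in $\Ku(X)$ and prove the
following theorem.

\begin{theorem}\label{thm:complement}
Suppose that $\rk E_0$ is odd. Then there is a subspace $\Lambda\subset V$ with
finite base locus such that, on the complement $U$ of its generic member,
$E_0|_U\cong B|_U$ for some $B\in\cB$.
\end{theorem}

\subsection{Morphisms between the restrictions}
Let $\K/\C$ be a field extension, let $s\in V\otimes\K$ be nonzero, and let
$i\colon Z\to X_\K$ be the inclusion of its zero scheme. The surface $Z$ may be
singular. Let $\rho\colon D^b(X_\K)\to\Ku(X_\K)$ be the right adjoint of the
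inclusion. By \eqref{eq:sod}, the counit $\rho G\to G$ is characterized by
having its source in $\Ku(X_\K)$ and its cone in $\cB$. The functor
$\Psi=\rho\circ i_*$ is right adjoint to derived restriction:
\begin{equation}\label{eq:adj}
\Hom(N|_Z,A)=\Hom(N,\Psi A)\qquad\text{for }N\in\Ku(X_\K),\ A\in D^b(Z).
\end{equation}

\begin{lemma}\label{lem:restrict}
\leavevmode
\begin{enumerate}
\item There are nonzero morphisms $\eta_j\colon E_{j+1}[-1]\to E_j(-H)$ on $X$,
with cone in $\cB$, such that $v\circ\eta_j=0$ for all $v\in V$.
\item We have $\Psi(E_j|_Z)\cong E_j\oplus E_{j+1}$, in such a way that the
unit $E_j\to\Psi(E_j|_Z)$ is the inclusion of the first summand.
\item The space $\Hom(E_l|_Z,E_j|_Z)$ is one-dimensional over $\K$ for all
$j,l$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Here we take $\K=\C$. For $M,N\in\Ku(X)$ we have
\[
\Hom(M,\rho(N(-H))[3])=\Hom(M,N(-H)[3])=\Hom(N,M)^\vee,
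\]
so $S[-3]$ is the functor $N\mapsto\rho(N(-H))$. By
Definition~\ref{def:inert}(1), $\rho(E_j(-H))\cong E_{j+1}[-1]$. Let $\eta_j$
be the counit; it is nonzero since $E_{j+1}\ne0$. For $v\in V$, the
compositions $\rho(N(-H))\to N(-H)\xrightarrow{v}N$ form a natural
transformation $S[-3]\to\id$. Hence $v\circ\eta_j=0$ by
Definition~\ref{def:inert}(3).

(2) After base change to $\K$, the cone of $\eta_j$ still lies in $\cB$, so
$\eta_j$ is still the counit. By linearity, $s\circ\eta_j=0$. Applying $\rho$
to the triangle $E_j(-H)\xrightarrow{s}E_j\to i_*(E_j|_Z)$ therefore gives a
triangle $E_{j+1}[-1]\xrightarrow{0}E_j\to\Psi(E_j|_Z)$, which splits.

(3) This follows from (2), \eqref{eq:adj} and Definition~\ref{def:inert}(2), as
Ext groups commute with field extension.
\end{proof}

We call $s$ \emph{isotropic} if every composition
$E_0|_Z\to E_1|_Z\to E_0|_Z$ is zero.

\begin{lemma}\label{lem:isotropic}
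If $\rk E_0$ is odd, there is a subspace $\Lambda\subset V$ with finite base
locus such that, for every $\K$, every nonzero $s\in\Lambda\otimes\K$ is
isotropic.
\end{lemma}

\begin{proof}
We first choose generators of the spaces $\Hom(E_{j+1}|_Z,E_j|_Z)$ that depend
linearly on $s$. Consider the restriction to $X$ of the Euler sequence,
\[
0\to\cO_X(-H)\to V^\vee\otimes\cO_X\to\cG\to0.
\]
By Lemma~\ref{lem:restrict}(1), the morphism $\eta_j[1]$ becomes zero in
$V^\vee\otimes E_j[1]$. So it is the composition of some morphism
$t_j\colon E_{j+1}\to E_j\otimes\cG$ on $X$ with the boundary map
$E_j\otimes\cG\to E_j(-H)[1]$. Contraction with $s$ maps the Euler sequence to
\[
0\to\cO_X(-H)\xrightarrow{s}\cO_X\to\cO_Z\to0,
\]
by the identity on the left and by a map $\bar s\colon\cG\to\cO_Z$ on the
right. Let $t_j(s)\colon E_{j+1}|_Z\to E_j|_Z$ be adjoint to
$(\id\otimes\bar s)\circ t_j$. The boundary of the latter morphism is
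$\eta_j[1]\ne0$, so $t_j(s)$ is a generator. Thus $s$ is isotropic exactly when
the scalar $c(s)\in\K$ defined by $t_0(s)\circ t_1(s)=c(s)\cdot\id$ is zero.

Choose a point $x\in X(\C)$ lying on no line of $X$, and let $V_x\subset V$ be
the space of sections vanishing at $x$. The fibre of $\cG$ at $x$ is
$V_x^\vee$. Let $F_j$ be the total cohomology of the derived fibre $E_j|_x$.
Then $d=\dim F_0$ is odd, being congruent to $\rk E_0$ modulo $2$. The fibre of
$t_j$ at $x$ gives a $\C$-linear map $m_j\colon V_x\to\Hom(F_{j+1},F_j)$. For
$s\in V_x\otimes\K$ we have $x\in Z$, and $t_j(s)$ induces $m_j(s)$ on the
fibres at $x$. Therefore
\[
m_0(s)\circ m_1(s)=c(s)\cdot\id_{F_0\otimes\K}.
\]
In particular, on $V_x\otimes\K$ the function $c$ is given by a quadratic form
with complex coefficients, independent of $\K$.

We claim that this form vanishes on a hyperplane $\Lambda\subset V_x$. We may
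assume that $c(s)\ne0$ for some $s\in V_x$. For this $s$, the endomorphism
$c(s)^{-1}t_1(s)\circ t_0(s)$ of $E_1|_Z$ is a nonzero idempotent, so it is the
identity by Lemma~\ref{lem:restrict}(3). Hence $t_0(s)$ is an isomorphism and
$\dim F_1=d$. Taking determinants gives an identity of polynomials on $V_x$,
\[
\det m_0\cdot\det m_1=c^{\,d}.
\]
If $c$ were irreducible, $\det m_0$ would be a nonzero constant times a power
of $c$. This is impossible, because $\det m_0$ is homogeneous of odd degree
$d$. So $c$ has a linear factor, which proves the claim.

The subspace $\Lambda$ has codimension two in $V$, so it cuts out a line
$\ell\subset\bP^7$ through $x$. Its base locus $X\cap\ell$ is finite by the
choice of $x$.
\end{proof}

\subsection{The complement of an isotropic section}

\begin{lemma}\label{lem:tower}
If $s$ is isotropic, then for every $n\ge0$ there is an object $A_n\in D^b(Z)$
with $\Psi A_n\cong E_0\oplus E_{n+1}[n]$.
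\end{lemma}

\begin{proof}
By Lemma~\ref{lem:restrict}(2) we can take $A_0=E_0|_Z$. Given $A_n$, let
$a\colon E_{n+1}[n]|_Z\to A_n$ correspond under \eqref{eq:adj} to the inclusion
of the second summand of $\Psi A_n$, and let $A_{n+1}$ be the cone of $a$. By
Lemma~\ref{lem:restrict}(2), the morphism
\[
\Psi(a)\colon E_{n+1}[n]\oplus E_n[n]\to E_0\oplus E_{n+1}[n]
\]
restricts on the first summand to that inclusion. So its cone $\Psi A_{n+1}$ is
isomorphic to the cone of the component $\gamma\colon E_n[n]\to E_0$.

If $n>0$, then $\gamma=0$ by Definition~\ref{def:inert}(2). If $n=0$, then
$\gamma$ is a scalar. Were it nonzero, $\Psi(a)$ would be an isomorphism. By
\eqref{eq:adj}, composition with $a$ would then be a bijection
$\Hom(E_0|_Z,E_1|_Z)\to\Hom(E_0|_Z,E_0|_Z)$, contradicting the isotropy of $s$.
Thus $\gamma=0$ in all cases, and
$\Psi A_{n+1}\cong E_0\oplus E_n[n+1]=E_0\oplus E_{n+2}[n+1]$.
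\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complement}]
Take $\Lambda$ as in Lemma~\ref{lem:isotropic}, let $Z$ be its generic member,
and let $U=X_\K\setminus Z$. Choose an integer $m$ such that the cohomology
sheaves of $E_0$ lie in degrees $>m$. Then choose $n$ so large that those of
$E_{n+1}[n]$ lie in degrees $<m$. Let $A_n$ be as in Lemma~\ref{lem:tower}. The
cone of $\Psi A_n\to i_*A_n$ lies in $\cB$, and $i_*A_n$ vanishes on $U$. Hence
\begin{equation}\label{eq:gap}
(E_0\oplus E_{n+1}[n])|_U\cong\bigoplus_kC_k|_U,
\end{equation}
where the $C_k\in\cB$ are as in Lemma~\ref{lem:split}. The left side has no
cohomology in degree $m$, so no $C_k|_U$ has any. As $C_k$ is placed in degrees
$k-1$ and $k$, the cohomology of $C_k|_U$ lies in degrees $>m$ if $k>m$, and in
degrees $<m$ if $k\le m$. Truncating \eqref{eq:gap} to degrees $>m$ gives
$E_0|_U\cong B|_U$ with $B=\bigoplus_{k>m}C_k\in\cB$.
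\end{proof}

\section{Kuznetsov components of quartic double solids and Gushel--Mukai
threefolds}\label{sec:end}

In this section we combine the preceding results.

\begin{proof}[Proof of Theorem~\ref{thm:X}]
Suppose that $E_0,E_1\in\Ku(X)$ form an inert pair with
$\chi(E_0,E_0)\equiv2\pmod4$. By Lemma~\ref{lem:RR}, both $\rk E_0$ and
$c_2(E_0)\cdot H$ are odd. Since the rank is odd,
Theorem~\ref{thm:complement} shows that $E_0$ satisfies the hypothesis of
Proposition~\ref{prop:parity}. The number $c_2(E_0)\cdot H$ is unchanged by
field extension, so it is even. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
An equivalence $\Ku(Y)\simeq\Ku(X)$ preserves inert pairs and the Euler form.
It would send the pair of Theorem~\ref{thm:points} to an inert pair in $\Ku(X)$
with $\chi(E_0,E_0)=-2$, which does not exist by Theorem~\ref{thm:X}.
\end{proof}

\end{document}
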